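\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tabularx}
\usepackage{float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\key}{key}
\newcommand{\OPT}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
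\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\setlist[itemize]{topsep=4pt,itemsep=3pt}
\setlist[enumerate]{topsep=4pt,itemsep=4pt}
\title{Exact Sum-of-Radii Clustering under Metric Stability,\\ with a Logarithmic Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve Minimum Sum-of-Radii (MSR) clustering exactly, in deterministic
time $(n/\eps)^{\log_2(1/\eps)+O(1)}$, on all instances that are
$(1+\eps)$-stable under metric perturbations, where $0<\eps\le1$.
Ravichandran and Reyzin obtained time $n^{O(\eps^{-5})}$ under the stronger
promise of stability against arbitrary symmetric perturbations, and they
left the metric case open. Our algorithm needs less than stability. It
suffices that some optimal cover consists of balls that gain no point when
their radii are multiplied by $1+\eps$. The balls may overlap, and the
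optimum need not be unique.

Under this margin promise, our exponent is optimal up to an additive
constant, assuming the $t$-Orthogonal Vectors hypothesis. Under either
stability promise, it is asymptotically within a factor $3/2$ of optimal,
assuming the randomized Clique hypothesis. Our reduction also shows that
recovery is W[1]-hard in the parameter $1/\eps$ under randomized
reductions, which answers a second question of Ravichandran and Reyzin.
As a consequence of the algorithm, recognizing stability under metric
perturbations is coNP-complete.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In Minimum Sum-of-Radii (MSR) clustering, the input is a metric space
$(P,d)$ on $n$ points and an integer $1\le k\le n$. The task is to divide
$P$ into exactly $k$ nonempty clusters so as to minimize
\[
 \cost_d(\cP)=\sum_{C\in\cP}r_d(C),\qquad\text{where}\quad
 r_d(C)=\min_{c\in C}\max_{x\in C}d(c,x).
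\]
An equivalent task is to find a \emph{cover}, meaning a set of at most $k$
balls centered in $P$ whose union is $P$, of least total radius
(Lemma~\ref{lem:conversion}). The problem is NP-hard~\cite{Gibson10}. We
study how fast it can be solved on inputs that are stable in the sense of
Bilu and Linial~\cite{BiluLinial12}.

For $\gamma>1$, we consider three promises on the instance.
\begin{itemize}
\item It is \emph{$\gamma$-stable} if one partition is the unique optimum
for every symmetric function $d'$ with $d\le d'\le\gamma d$.
\item It is \emph{metrically $\gamma$-stable} if one partition is the
unique optimum for every metric $d'$ with $d\le d'\le\gamma d$.
\item It has \emph{margin $\gamma$} if it has an optimal cover in which
every ball $B(c,\rho)$ satisfies $B(c,\gamma\rho)=B(c,\rho)$.
\end{itemize}
The first promise implies the second by definition, and the second implies
the third by Lemma~\ref{lem:margin}. Margin is strictly weaker than
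stability. For example, the points $0,1,10,11$ on a line have two optimal
partitions for $k=3$, but they have margin $\gamma$ for all $1<\gamma<10$.
Each promise becomes weaker as $\gamma$ decreases. We put
$\eps=\min\{\gamma-1,1\}$.

Ravichandran and Reyzin~\cite[Theorem~1.1]{RR26} recover the optimum of a
$\gamma$-stable instance in time $n^{O(\eps^{-5})}$. They ask whether metric
stability is enough, whether the exponent can be lowered to $O(\eps^{-3})$,
and whether time $g(1/\eps)\,n^{O(1)}$ is possible. Our main theorem answers
the first two questions.

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm that, given $\gamma>1$ and any MSR
instance, returns a partition into exactly $k$ clusters in time
\[
 (n/\eps)^{\log_2(1/\eps)+O(1)}.
\]
The time is also at most $n^{O(\log(2/\eps))}$, and both hidden constants
are absolute. The partition is optimal whenever the instance has margin
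$\gamma$. In particular, it is the unique optimum whenever the instance is
metrically $\gamma$-stable.
\end{theorem}

Our second theorem limits further improvement. The problem $h$-Clique asks
whether an $N$-vertex graph has $h$ pairwise adjacent vertices. In
$t$-Orthogonal Vectors ($t$-OV), we are given $t$ lists of $N$ vectors in
$\{0,1\}^D$. The question is whether one vector can be chosen from each list
so that, in every coordinate, some chosen vector is zero.

\begin{theorem}
\label{thm:lower}
Let $t\ge2$ be an integer, let $\gamma=1+2^{-t}$, and let $T$ be a
nondecreasing time bound.
\begin{enumerate}[label=(\roman*)]
\item Suppose that an algorithm finds the optimum of every $\gamma$-stable
instance in time $T(n)$, with probability at least $1/2$. Then $2t$-Clique
has a randomized algorithm with one-sided error that runs in time
$(O(\log N))^{2t}\,(T(n)+n^3)$, where $n=O(t^3N^2)$.
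\item Suppose that an algorithm finds an optimum of every instance with
margin $\gamma$ in time $T(n)$. Then $t$-OV can be solved in time
$O(T(n)+n^3)$, where $n=O(tN+D+t^2)$.
\end{enumerate}
Both reductions are uniform in $t$, and the second is deterministic.
\end{theorem}

Clique is W[1]-complete~\cite{DowneyFellows95}, and
$(O(\log N))^{2t}\le f(t)N$ for a computable $f$. Part~(i) therefore shows
that recovery is W[1]-hard in the parameter $1/\eps$ under randomized
reductions, which answers the third question. It also shows that time
$g(1/\eps)\,n^{o(\log(1/\eps))}$ would give randomized time $f(h)N^{o(h)}$
for $h$-Clique.

Two standard hypotheses give explicit constants. Let $\omega\ge2$ be the
exponent of matrix multiplication. The \emph{randomized Clique hypothesis}
excludes randomized time $O(N^{\omega h/3-\delta})$ for $h$-Clique, for all
fixed $h\ge3$ and $\delta>0$; see~\cite{LincolnVW18,NesetrilPoljak85}. The
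\emph{$t$-OV hypothesis} excludes time $N^{t-\delta}D^{O(1)}$ for all fixed
$t\ge2$ and $\delta>0$. Fix $\eps\le1/32$ and apply
Theorem~\ref{thm:lower} with $t=\lfloor\log_2(1/\eps)\rfloor$. The best
possible exponent of $n$ is then bounded as follows.
\begin{center}
\begin{tabular}{llll}
\hline
Promise & Lower bound & Hypothesis & Upper bound\\
\hline
Margin & $t$ & $t$-OV & $t+O(1)$\\
Stability or metric stability & $\omega t/3\ge2t/3$ & randomized Clique & $t+O(1)$\\
\hline
\end{tabular}
\end{center}
We do not determine the leading constant in the second row. We also make no
attempt to reduce the additive constant in the upper bound, which is very
large.

The algorithm follows from the implications
\[
 \begin{gathered}\text{metric}\\\text{stability}\end{gathered}
 \ \Longrightarrow\
 \text{margin}
 \ \Longrightarrow\
 \begin{gathered}\text{few large balls}\\\text{near a small one}\end{gathered}
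 \ \Longrightarrow\
 \begin{gathered}\text{few}\\\text{subproblems}\end{gathered}.
\]
Suppose that a region $B(x,s)$ contains an optimal ball, and consider the
nearby optimal balls of radius greater than $s$. Their radii essentially
double from one to the next, since otherwise it would pay to enlarge one of
them and drop the smaller ones. Margin keeps their radii below $4s/\eps$,
since a larger ball would contain the whole region. Hence there are at most
$\log_2(1/\eps)+O(1)$ of them. A subproblem consists of a region and a guess
for these balls.

Our regions overlap and do not form a hierarchy. We break ties so that
correctly guessed subproblems all reproduce pieces of the same optimal
cover. The solution on a small set of complicated shape can then be read off
from the solution on a ball around it. Consequently, a subproblem never has
to remember how space was divided at larger scales. We also need no lower
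cutoff on the scale, so arbitrarily small clusters are found exactly.

Section~\ref{sec:previous} discusses earlier results. We prove the
structural lemmas in Section~\ref{sec:structure}, Theorem~\ref{thm:main} in
Section~\ref{sec:algorithm}, and Theorem~\ref{thm:lower} in
Section~\ref{sec:lower}. Section~\ref{sec:recognition} treats recognition,
and Section~\ref{sec:open} lists open questions. The appendices construct
the partitions used by the algorithm and extend it to subadditive costs.

\section{Previous work}
\label{sec:previous}

Gibson et al.~\cite{Gibson10} solve MSR exactly in randomized time
$n^{O(\log n\log\Phi)}$, where $\Phi$ is the aspect ratio. They introduced
the strategy of partitioning the metric and enumerating the optimal balls
that are split. Banerjee et al.~\cite{Banerjee24} improved the time to
$n^{O(\log n\log\log n+\log\Phi)}$. Grandoni, Gupta, and Yadav~\cite{GGY26}
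recently gave a randomized $(1+\eps)$-approximation in time
$n^{2^{O(1/\eps)}}$. Feng et al.~\cite{Feng26} then gave a deterministic
one, which also allows outliers, in time $(n/\eps)^{\log_2(1/\eps)+O(1)}$.
These two schemes guarantee a nearly optimal cost, which does not identify
the optimal partition.

The work of Feng et al.\ is the closest in technique, and our running time
has the same form as theirs. Their dynamic program already tracks only
$\log_2(1/\eps)+O(1)$ balls per subproblem. It works on nested regions,
enlarges the balls that are split, and stops at a minimum scale. We also
owe to them the plan of our derandomization: fix the pivots, impose lower
bounds on their radii so that the good choices contain a large product set,
and apply a hitting set. They choose pivots by local density and use walks
on an expander. We use five-wise independent initial radii and the hitting
sets of Linial et al.~\cite{LLSZ97}. Carving with geometric or exponential
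radii goes back to Linial and Saks~\cite{LinialSaks93} and
Bartal~\cite{Bartal96}.

For stable MSR, Gao and Reyzin~\cite{GaoReyzin25} obtained recovery at
$\gamma\ge2$ and derived margin from stability under arbitrary symmetric
perturbations. The result that we improve is that of Ravichandran and
Reyzin~\cite{RR26}, which covers every $\gamma>1$. Their proof bounds the
treewidth of local interaction graphs by means of a merge-and-split
inequality, whose proof uses a perturbation that need not be a metric. We
use their elementary lemmas on covers, but not this inequality.

Metric perturbations were studied for center-based clustering by
Angelidakis, Makarychev, and Makarychev~\cite{AngelidakisMM17}, who obtained
recovery at factor $2$. In Lemma~\ref{lem:margin} we use their device of
shortening one edge and taking shortest paths. The length of that edge is
chosen as in the capped perturbations of Balcan, Haghtalab, and
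White~\cite{BalcanHW16} for $k$-center. Our margin condition adapts the
$\gamma$-margin property of Ashtiani, Kushagra, and
Ben-David~\cite{AshtianiKB16} to covers.

Geometrically increasing radii were used for NP-hardness by Gibson et
al.~\cite{Gibson10} and for W[2]-hardness in $k$ by
Gadekar~\cite{Gadekar26}. Feng et al.~\cite{Feng26} adapted Gadekar's
construction to prove a $t$-OV lower bound for approximation.
Theorem~\ref{thm:lower}(ii) only adds the observation that the
yes-instances of such a reduction have margin. They need not be stable,
because a point covered twice creates a tie. For part~(i), we force the
balls to be disjoint through the number of clusters, and we isolate one
solution by sampling in the manner of Valiant and
Vazirani~\cite{ValiantVazirani86}.

\section{Structural consequences of stability and margin}
\label{sec:structure}

\paragraph{Computational model.}
An arithmetic operation or a comparison takes unit time. On rational inputs,
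the algorithm of Theorem~\ref{thm:main} can be run on bits with a polynomial
overhead. It only forms sums of input distances, multiples of input
distances by rationals with $O(\log(n/\eps))$ bits, and integers with
polynomially many bits. We assume $n\ge2$.

\paragraph{Notation.}
We write $B(c,\rho)=\{x\in P:d(c,x)\le\rho\}$ and
$\dist(x,Z)=\min_{z\in Z}d(x,z)$. A ball in a family carries its center and
radius, while unions and containments refer to its point set. For a family
$\cA$ of balls and a set $Z\subseteq P$, let
\[
 \cA[Z]=\{A\in\cA:A\subseteq Z\}.
\]
An \emph{input distance} is a value $d(x,y)$, possibly zero. For $s>0$, let
$s^-$ be the largest input distance that is at most $s/2$. Thus
$B(z,s/2)=B(z,s^-)$ for every $z\in P$.

\subsection{From metric stability to margin}

\begin{lemma}[{\cite[Lemma~3.1]{RR26}}]
\label{lem:conversion}
From any cover, one can compute in polynomial time a partition into exactly
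$k$ clusters whose cost is at most the total radius of the cover. Hence
optimal covers and optimal partitions have the same cost.
\end{lemma}

\begin{proof}
Among concentric balls, discard all but a largest one. Give each center to
its own ball, and give each other point to some ball that contains it. Then
turn noncenters into singletons until there are $k$ clusters. No cluster has
a larger radius than its ball. Conversely, a partition gives a cover of the
same cost by placing a ball at an optimal center of each cluster.
\end{proof}

The next lemma is the unperturbed case of the exchange argument used for
center separation in~\cite{GaoReyzin25,RR26}.

\begin{lemma}
\label{lem:unique}
Let $\cP$ be the unique optimal partition for a metric $d$. If $c$ is an
optimal center of $C\in\cP$, then $d(c,p)>r_d(C)$ for every $p\notin C$.
\end{lemma}

\begin{proof}
Suppose that $d(c,p)\le r_d(C)$ for a point $p$ of another cluster $C'$.
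Then $r_d(C)>0$, so there is a point $y\in C\setminus\{c\}$. Let $c'$ be an
optimal center of $C'$. If $c'\ne p$, move $p$ to $C$, which increases
neither radius. If $c'=p$, then all of $C\cup C'$ is within
$r_d(C)+r_d(C')$ of $c$, and we replace $C,C'$ by
$(C\cup C')\setminus\{y\}$ and $\{y\}$. In both cases the cost does not
increase, and $c$ and $p$ now share a cluster. This contradicts uniqueness.
\end{proof}

\begin{lemma}
\label{lem:margin}
Every metrically $\gamma$-stable instance has margin $\gamma$.
\end{lemma}

\begin{proof}
Let $C$ be a cluster of the optimal partition $\cP$, with optimal center $c$
and radius $r$. Lemma~\ref{lem:unique} gives $C=B(c,r)$, and these balls
form an optimal cover by Lemma~\ref{lem:conversion}. It remains to exclude
a point $p$ with $r<d(c,p)\le\gamma r$.

Suppose that $p$ exists. In the complete graph on $P$, give the edge
$\{c,p\}$ length $\gamma r$, and give every other edge $\{x,y\}$ length
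$\gamma d(x,y)$. Each edge $\{x,y\}$ has length between $d(x,y)$ and
$\gamma d(x,y)$, so the shortest-path metric $d'$ satisfies
$d\le d'\le\gamma d$. Hence $\cP$ is the unique optimum for $d'$. A path
either avoids the special edge or has length at least $\gamma r$, so
\[
 d'(x,y)\ge\gamma\min\{d(x,y),r\}\qquad\text{for all }x,y\in P.
\]
Every $x\in C$ has some $y\in C$ with $d(x,y)\ge r$. Therefore
$r_{d'}(C)\ge\gamma r$, and the center $c$ attains this value. But
$p\notin C$ and $d'(c,p)\le\gamma r$, contrary to Lemma~\ref{lem:unique}
applied to $d'$.
\end{proof}

The algorithm makes no further use of stability.

\subsection{A canonical cover and its large balls}

In this subsection and in Section~\ref{sec:algorithm}, we round $\eps$ down
to a power of two and set
\[
 \gamma=1+\eps,\qquad q=\log_2(1/\eps)+11.
\]
This only weakens the promise, and it does not affect the bounds in
Theorem~\ref{thm:main}.

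A \emph{candidate} is a ball $B(c,\rho)$ such that
$\rho\in\{d(c,y):y\in P\}$ and $B(c,\gamma\rho)=B(c,\rho)$. There are at
most $n^2$ candidates. Number them $A_1,A_2,\ldots$, and let $\rho_i$ be the
radius of $A_i$. For a family $\cA$ of candidates, put
\[
 \key(\cA)=\Bigl(\sum_{A_i\in\cA}\rho_i,\ \sum_{A_i\in\cA}2^i\Bigr).
\]
Keys are compared lexicographically. Distinct families have distinct keys,
and keys add over families with no common member.

Assume for the rest of this section that the instance has margin $\gamma$.
Let $\OPT$ be the cover by candidates that has the least key. In an optimal
cover each radius is a distance from the corresponding center, since
otherwise it could be decreased. So some optimal cover consists of
candidates, and $\OPT$ is optimal among all covers. No ball of $\OPT$ is
contained in another, since deleting it would lower the key.

The next two lemmas are versions for covers of
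\cite[Lemmas~3.2 and~3.4]{RR26}.

\begin{lemma}
\label{lem:budget}
For all $x\in P$ and $s\ge0$, the balls in $\OPT[B(x,s)]$ have total radius
at most $s$.
\end{lemma}

\begin{proof}
Otherwise, replacing them by $B(x,s)$ gives a cheaper cover.
\end{proof}

\begin{lemma}
\label{lem:exchange}
Let $\cA\subseteq\OPT$, and let $W$ contain every point that is not covered
by $\OPT\setminus\cA$. If a family $\cA'\ne\cA$ of $|\cA|$ candidates covers
$W$, then $\key(\cA')>\key(\cA)$.
\end{lemma}

\begin{proof}
Otherwise $\key(\cA')<\key(\cA)$. Then $(\OPT\setminus\cA)\cup\cA'$ is a
cover by candidates whose key is at most
$\key(\OPT\setminus\cA)+\key(\cA')<\key(\OPT)$.
\end{proof}

For $x\in P$ and $s>0$, call the pair $(x,s)$ \emph{active} if
$\OPT[B(x,s)]\ne\varnothing$. The \emph{large balls} at $(x,s)$ are the
members of
\[
 \cH(x,s)=\{A\in\OPT:\ A\text{ has radius greater than }s
 \text{ and meets }B(x,3s)\}.
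\]

\begin{lemma}[Few large balls]
\label{lem:large}
Let $(x,s)$ be active.
\begin{enumerate}[label=(\roman*)]
\item Every ball in $\cH(x,s)$ has radius less than $4s/\eps$.
\item $|\cH(x,s)|\le q$.
\item If $d(x,z)\le3s/2$ and $s^->0$, then
$|\cH(z,s^-)\setminus\cH(x,s)|\le6$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $B(c,\rho)\in\cH(x,s)$, so that $d(c,x)\le\rho+3s$. If
$\eps\rho\ge4s$, then
\[
 B(x,s)\subseteq B(c,\rho+4s)\subseteq B(c,\gamma\rho)=B(c,\rho).
\]
Thus $B(c,\rho)$ contains a member of $\OPT[B(x,s)]$. That member has radius
at most $s$ by Lemma~\ref{lem:budget}, so it is a different ball of $\OPT$.
This is impossible.

For (ii), list the large balls as $B(c_i,r_i)$ with $r_1\le\dots\le r_t$,
and put $\sigma_i=r_1+\dots+r_i$. We may assume $t\ge9$. For $2\le i<t$, the
first $i+1$ balls all meet $B(x,3s)$, so they lie in
$B(c_{i+1},r_{i+1}+6s+2r_i)$. Lemma~\ref{lem:budget} gives
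$\sigma_{i+1}\le r_{i+1}+6s+2r_i$. Hence
\[
 r_i\ge\sigma_{i-1}-6s
 \qquad\text{and}\qquad
 \sigma_i-6s\ge2(\sigma_{i-1}-6s).
\]
Since $\sigma_7-6s>s$, part (i) yields
\[
 4s/\eps>r_{t-1}\ge\sigma_{t-2}-6s>2^{t-9}s.
\]
Therefore $t<\log_2(1/\eps)+11$.

For (iii), consider a ball in $\cH(z,s^-)\setminus\cH(x,s)$. Its radius is
an input distance greater than $s^-$, and hence is greater than $s/2$. The
ball meets $B(z,3s/2)\subseteq B(x,3s)$ and is not in $\cH(x,s)$, so its
radius is at most $s$. It therefore lies in $B(z,7s/2)$. By
Lemma~\ref{lem:budget}, there are fewer than seven such balls.
\end{proof}

\section{A deterministic algorithm for recovery}
\label{sec:algorithm}

\paragraph{Outline of the proof of Theorem~\ref{thm:main}.}
For each region $B(x,s)$ and each guess for its large balls, we compute a
short list of families of candidates. When the pair is active and the guess
is correct, the list contains $\OPT[B(x,s)]$. Three facts make this
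possible.
\begin{itemize}
\item \textbf{Few guesses.} Lemma~\ref{lem:large} bounds the number of large
balls and shows that few new ones appear at the next scale.
\item \textbf{Few split balls.} Proposition~\ref{prop:partition} divides the
region into parts of half the radius while splitting only a constant number
of the other optimal balls.
\item \textbf{Consistent local solutions.} By Lemma~\ref{lem:exchange},
minimizing the key on these parts reproduces $\OPT$ itself.
\end{itemize}

\subsection{Partitions that split few balls}

A partition \emph{splits} a set if no single part contains that set.

\begin{proposition}
\label{prop:partition}
Given $\Delta>0$ and an integer $K\ge1$, one can deterministically list
partitions of $P$, in total time $n^{O(K)}$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each part $Q$ comes with a pivot $z_Q\in P$ such that
$Q\subseteq B(z_Q,\Delta)$.
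\item For every family $\cC$ of at most $n$ nonempty subsets of $P$ with
$\sum_{C\in\cC}\diam(C)\le K\Delta$, some listed partition splits at most
$64K^2$ members of $\cC$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:partition}. A standard random partition
can split on the order of $K\log n$ sets in expectation. The point is that a
much better outcome still has probability $n^{-O(K)}$, and that such an
outcome can be reached by enumeration.

Let $\mathfrak F_s$ be the list obtained for $\Delta=s/2$ and $K=16$, and put
$\kappa=64\cdot16^2=2^{14}$.

\subsection{States and their lists}

A \emph{state} is a triple $(x,s,\cH)$, where $x\in P$, the scale $s$ is a
positive input distance, and $\cH$ is a family of at most $q$ candidates
with radii in $(s,4s/\eps)$. By Lemma~\ref{lem:large}, if $s$ is a positive
input distance and $(x,s)$ is active, then $(x,s,\cH(x,s))$ is a state.
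Algorithm~\ref{alg:recovery} computes a list $\cL(x,s,\cH)$ for every state.
All lists are initially empty.

\begin{algorithm}[H]
\caption{Exact MSR clustering under a margin}
\label{alg:recovery}
\small
\begin{tabularx}{\linewidth}{@{}r@{\quad}>{\raggedright\arraybackslash}X@{}}
1 & Process the states $(x,s,\cH)$ in nondecreasing order of $s$. For each
state, each $\cQ\in\mathfrak F_s$, and each family $\cY$ of at most $\kappa$
candidates, perform Steps 2--4.\\[3pt]
2 & Let $\cQ_x$ consist of the parts of $\cQ$ that meet $B(x,s)$. For
$Q\in\cQ_x$, put $W_Q=Q\setminus\bigcup(\cH\cup\cY)$.\\[3pt]
3 & Form \emph{offers} for each $Q\in\cQ_x$. Offer the empty family. If
$s^-=0$, also offer $\{B(z_Q,0)\}$. If $s^->0$, also offer $\cA[Q]$ for every
state $(z_Q,s^-,\cH')$ with $|\cH'\setminus\cH|\le6$ and every
$\cA\in\cL(z_Q,s^-,\cH')$. Discard the offers that do not cover $W_Q$.\\[3pt]
4 & For each $0\le j\le k$, consider the unions of one remaining offer per
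part of $\cQ_x$ that have exactly $j$ balls. If there is one, let $\cA_j$ be
the union of least key, and add $(\cY\cup\cA_j)[B(x,s)]$ to
$\cL(x,s,\cH)$.\\[3pt]
5 & After all states are processed, fix any $x\in P$. Take a cheapest cover
among $\{B(x,\diam(P))\}$ and those members of
$\cL(x,\diam(P),\varnothing)$ that are covers. Convert it by
Lemma~\ref{lem:conversion} and return the partition.\\
\end{tabularx}
\end{algorithm}

Every ball offered for $Q$ lies inside $Q$. Offers for different parts
therefore have no common member, and their sizes and keys add. So Step~4 can
process the parts one at a time, keeping the union of least key for each
size.

\subsection{Correctness and running time}

\begin{proposition}
\label{prop:invariant}
Suppose that the instance has margin $\gamma$. If $s$ is a positive input
distance and $(x,s)$ is active, then
\[
 \OPT[B(x,s)]\in\cL(x,s,\cH(x,s)).
\]
\end{proposition}

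\begin{proof}
We use induction on $s$. Put $\cH=\cH(x,s)$, and let $\cC$ consist of the
balls of $\OPT$ that have radius at most $s$ and meet $B(x,2s)$. These balls
lie in $B(x,4s)$, so by Lemma~\ref{lem:budget} their diameters sum to at
most $8s=16(s/2)$. By Proposition~\ref{prop:partition}, some
$\cQ\in\mathfrak F_s$ splits at most $\kappa$ of them. Let $\cY$ be the
family of split members of $\cC$, and consider the iteration for $\cQ$ and
$\cY$.

Fix $Q\in\cQ_x$. Then $d(x,z_Q)\le3s/2$ and $Q\subseteq B(x,2s)$. We first
show that $\OPT[Q]$ is offered. This is clear if it is empty, so assume that
it is not. If $s^-=0$, then $Q=\{z_Q\}$ and $\OPT[Q]=\{B(z_Q,0)\}$. If
$s^->0$, then $(z_Q,s^-)$ is active, because $Q\subseteq B(z_Q,s^-)$. By
Lemma~\ref{lem:large}(iii), Step~3 consults the state
$(z_Q,s^-,\cH(z_Q,s^-))$. By induction, its list contains
$\OPT[B(z_Q,s^-)]$, whose restriction to $Q$ is $\OPT[Q]$.

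Next we show that this offer is not discarded. A ball of $\OPT$ that meets
$W_Q$ is in neither $\cH$ nor $\cY$. It meets $B(x,2s)$, so it belongs to
$\cC$ and is not split. Hence it lies inside $Q$. Since $\OPT$ covers $P$,
the family $\OPT[Q]$ covers $W_Q$.

Now put
\[
 \cA=\bigcup_{Q\in\cQ_x}\OPT[Q],\qquad W=\bigcup_{Q\in\cQ_x}W_Q.
\]
The members of $\cA$ are not split, and they have radius at most $s/2$ by
Lemma~\ref{lem:budget}. Thus $\cH\cup\cY\subseteq\OPT\setminus\cA$. A point
that is not covered by $\OPT\setminus\cA$ is covered by $\cA$, so it lies in
a part of $\cQ_x$. It also avoids the balls of $\cH\cup\cY$, so it lies in
$W$. For $j=|\cA|$, the family $\cA$ is one of the unions considered in
Step~4, and each of these unions covers $W$ with $j$ candidates.
Lemma~\ref{lem:exchange} therefore gives $\cA_j=\cA$.

Finally, every member of $\OPT[B(x,s)]$ has radius at most $s$ and so
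belongs to $\cC$. It is either split or contained in a part of $\cQ_x$.
Hence it belongs to $\cY\cup\cA$, which is a subfamily of $\OPT$. The family
added in Step~4 is therefore exactly $\OPT[B(x,s)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step~5 returns a partition into $k$ clusters on every input. Suppose that
the instance has margin $\gamma$, and let $s=\diam(P)$. Then $B(x,s)=P$, the
pair $(x,s)$ is active, and $\cH(x,s)=\varnothing$. By
Proposition~\ref{prop:invariant}, the list examined in Step~5 contains
$\OPT$, so the output is optimal. Lemma~\ref{lem:margin} gives the statement
about metric stability.

To bound the time, we first count the states. By the definition of a
candidate, the positive radii of two candidates with the same center differ
by a factor greater than $1+\eps$. Since $\log_2(1+\eps)\ge\eps$, each
center has at most
\[
 1+\eps^{-1}\log_2(4/\eps)\le q/\eps
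\]
candidates with radius in $(s,4s/\eps)$. For each of the at most $n^3$ pairs
$(x,s)$, the number of choices for $\cH$ is thus at most
\[
 \sum_{i=0}^q\binom{nq/\eps}{i}\le(en/\eps)^q.
\]

Each list has at most $|\mathfrak F_s|\,(n^2+1)^\kappa(n+1)=n^{O(1)}$
members, whatever the sizes of the lists at smaller scales. For each part,
Step~3 consults at most $2^q(n^2+1)^6$ states. Each of them can be located
in polynomial time in a trie. One state therefore takes time $2^qn^{O(1)}$,
and the total is
\[
 (2en/\eps)^q\,n^{O(1)}=(n/\eps)^{\log_2(1/\eps)+O(1)}.
\]
The number of choices for $\cH$ is also at most $(n^2+1)^q$, which gives the
bound $n^{O(q)}=n^{O(\log(2/\eps))}$. Neither estimate uses the promise.
\end{proof}

\section{Lower bounds on the exponent}
\label{sec:lower}

Both parts of Theorem~\ref{thm:lower} use one construction, modeled on those
of~\cite{Gadekar26,Gibson10}. Its input consists of a finite universe $U$,
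nonempty index sets $F_0,\ldots,F_{t-1}$, a set $U_v\subseteq U$ for each
index $v$, and an integer $\lambda\ge0$. A \emph{selection} is a tuple
$(v_0,\ldots,v_{t-1})\in\prod_iF_i$.

Put $k=t+\lambda$. Let $P$ be the disjoint union of $U$, the sets $F_i$, and
sets $Z_0,\ldots,Z_{t-1}$ of $k+1$ new points each. Join each $v\in F_i$ by
an edge of length $2^i$ to every other point of $F_i\cup Z_i\cup U_v$. Let
$d(x,y)$ be the minimum of $2^t$ and the shortest-path distance from $x$ to
$y$. This is an integer-valued metric, computable in time $O(n^3)$. Every
edge at a point $v\in F_i$ has length $2^i$, so
\[
 B(v,2^i)=F_i\cup Z_i\cup U_v.
\]

\begin{lemma}
\label{lem:gadget}
Every partition of $P$ into $k$ clusters costs at least $2^t-1$. A partition
of exactly this cost consists of $\lambda$ singletons and $t$ clusters
$C_i\subseteq B(v_i,2^i)$, for some selection $(v_i)$. The optimal cost is
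$2^t-1$ if and only if some selection leaves at most $\lambda$ elements of
$U$ outside $\bigcup_iU_{v_i}$.
\end{lemma}

\begin{proof}
Consider a partition of cost at most $2^t-1$. Assign each $i$ to a cluster
that contains two points of $Z_i$, which exists because $|Z_i|>k$. Take a
cluster with optimal center $c$, radius $\rho$, and a nonempty set $I$ of
assigned indices. Since $\rho<2^t$, the distances from $c$ within this
cluster are path lengths. For $j\in I$, the cluster contains a point of
$Z_j$ other than $c$, and all neighbors of that point are in $F_j$. Hence
\[
 \rho\ge\dist(c,F_j)+2^j\qquad\text{for all }j\in I.
\]
Let $i=\max I$. If $c\notin F_i$, then
$\rho\ge2^{i+1}>\sum_{l\in I}2^l$. If $c\in F_i$ and $I$ has a second largest
element $j$, then $\dist(c,F_j)\ge2^i+2^j$, so
$\rho\ge2^i+2^{j+1}>\sum_{l\in I}2^l$. In the remaining case, $I=\{i\}$,
$c\in F_i$, and $\rho\ge2^i$.

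Summing over the clusters shows that the cost is at least $2^t-1$. Equality
requires the last case with $\rho=2^i$ for every $i$, and radius zero for
the other $\lambda$ clusters. The elements of $U$ outside
$\bigcup_iU_{v_i}$ are then among these $\lambda$ singletons. Conversely,
suppose that a selection misses at most $\lambda$ elements. The balls
$B(v_i,2^i)$, together with balls of radius zero at the missed elements,
form a cover of cost $2^t-1$.
\end{proof}

\begin{lemma}
\label{lem:packing}
Suppose that every set $U_v$ has size $m$ and that $\lambda=|U|-tm$. The
optimal cost is $2^t-1$ if and only if some selection has pairwise disjoint
sets. If there is exactly one such selection, then the instance is
$(1+2^{-t})$-stable.
\end{lemma}

\begin{proof}
Every selection misses at least $\lambda$ elements, with equality exactly
when its sets are disjoint. So Lemma~\ref{lem:gadget} gives the first claim.
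In a partition of cost $2^t-1$, the singletons must be precisely the missed
elements, and the balls $B(v_i,2^i)$ must be disjoint. Hence
$C_i=B(v_i,2^i)$, and the selection determines the partition.

If the disjoint selection is unique, then by integrality every other
partition costs at least $2^t$. This remains true when distances increase.
Under any symmetric $d'\le(1+2^{-t})d$, the optimal partition costs at most
$(1+2^{-t})(2^t-1)<2^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In both reductions, we stop the assumed algorithm after $T(n)$ steps. We
accept only if it has returned a partition into $k$ clusters of cost
$2^t-1$. Its behavior on inputs that violate the promise is then harmless.

For (ii), let $U$ be the set of coordinates, let $F_i$ index the $i$th list,
let $U_v$ be the set of zero coordinates of the vector $v$, and take
$\lambda=0$. By Lemma~\ref{lem:gadget}, the optimal cost is $2^t-1$ exactly
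on yes-instances. On such an instance, the balls $B(v_i,2^i)$ form an
optimal cover. It witnesses margin $1+2^{-t}$, because distances are
integers and $(1+2^{-t})2^i<2^i+1$.

For (i), let $G=(V,E)$ be a simple graph on $N\ge2$ vertices. Divide the
\emph{positions} $0,\ldots,2t-1$ into the $t$ groups $\{2i,2i+1\}$. We first
encode the ordered cliques in $V_0\times\dots\times V_{2t-1}$, for given
subsets $V_a\subseteq V$.

Let $F_i$ index the pairs of adjacent vertices in $V_{2i}\times V_{2i+1}$.
An index thus assigns vertices to the two positions of group $i$. If some
$F_i$ is empty, we do not accept. Create an element $\{(a,y),(a',y')\}$ of
$U$ whenever the positions $a,a'$ are in different groups and the vertices
$y,y'\in V$ are equal or nonadjacent. Put this element in $U_v$ if $v$
assigns $y$ to $a$ or assigns $y'$ to $a'$. Each $U_v$ now has at most
$m=4tN$ elements. For each group, add $m$ further elements to $U$, and use
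them to pad the sets of that group to size exactly $m$. Put
$\lambda=|U|-tm\ge0$. The selections with pairwise disjoint sets correspond
bijectively to the ordered $2t$-cliques in $\prod_aV_a$. Moreover,
$|U|=O(t^2N^2)$ and $n=O(t^3N^2)$.

It remains to choose the sets $V_a$. Let $J=\lceil\log_2N\rceil+1$.
Independently for each $a$, draw $j$ uniformly from $\{1,\ldots,J\}$ and
include each vertex in $V_a$ independently with probability $2^{-j}$. For a
nonempty set $X\subseteq V$, one value of $j$ has
$\mu=2^{-j}|X|\in(1/4,1/2]$. For that value, $|X\cap V_a|=1$ with
probability at least $\mu(1-\mu)\ge1/8$. Therefore
\[
 \Pr[\,|X\cap V_a|=1\,]\ge\frac1{8J}.
\]
Suppose that $G$ has a $2t$-clique, and expose the sets $V_a$ in order.
Given $y_0,\ldots,y_{a-1}$, let $X_a$ be the set of vertices $y$ such that
$(y_0,\ldots,y_{a-1},y)$ begins an ordered $2t$-clique of $G$. If
$X_a\cap V_a$ has exactly one element, call it $y_a$ and continue. Each
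$X_a$ is nonempty and is determined before $V_a$ is exposed. So all $2t$
steps succeed with probability at least $(8J)^{-2t}$.

In that event, induction on $a$ shows that every ordered clique in
$\prod_aV_a$ equals $(y_0,\ldots,y_{2t-1})$. By Lemma~\ref{lem:packing}, the
instance is $\gamma$-stable with optimal cost $2^t-1$, so we accept with
probability at least $1/2$. With $4(8J)^{2t}$ independent trials, some trial
accepts with probability at least $1-e^{-2}$. If $G$ has no $2t$-clique,
then no trial accepts.
\end{proof}

\section{Recognizing metric stability}
\label{sec:recognition}

Fix a rational $\gamma>1$ and consider inputs with rational distances.
Ravichandran and Reyzin~\cite[Theorem~5.1]{RR26} proved that deciding metric
$\gamma$-stability is coNP-hard. They also proved that the following
verification problem is in coNP: given an instance and a partition, decide
whether that partition is the unique optimum for every metric $d'$ with
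$d\le d'\le\gamma d$. Their argument for placing recognition in coNP requires
a recovery algorithm, which Theorem~\ref{thm:main} now supplies in the
metric case.

\begin{corollary}
For every fixed rational $\gamma>1$, deciding whether a rational MSR
instance is metrically $\gamma$-stable is coNP-complete.
\end{corollary}

\begin{proof}
Compute a partition by Theorem~\ref{thm:main}, in polynomial bit time. If
the instance is metrically $\gamma$-stable, this partition is its optimum
and passes verification. Otherwise no partition passes. Thus recognition
reduces to verification by a many-one reduction, and so it lies in coNP.
\end{proof}

\section{Open questions}
\label{sec:open}

For stable instances, our bounds on the coefficient of $\log_2(1/\eps)$ are
$\omega/3$ and $1$. Stability forces the optimal balls to be disjoint, and
our algorithm does not use this. Can disjointness and fast matrix
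multiplication give a coefficient below $1$? A second question concerns
inputs with no promise. Is there a polynomial-time algorithm that, for fixed
$\gamma>1$, always either returns an optimum or correctly reports that the
instance is not $\gamma$-stable? Finally, a practical algorithm would need a
far smaller additive constant in the exponent, and hence a far smaller
family of partitions.

\appendix
\section{Construction of the partitions}
\label{app:partition}

We prove Proposition~\ref{prop:partition}. The one external tool is a
hitting set for product sets.

\begin{theorem}[Linial, Luby, Saks, and Zuckerman~\cite{LLSZ97}]
\label{thm:hitting}
Given positive integers $m,n$ and a number $0<\theta<1$, a deterministic
algorithm outputs, in time polynomial in $mn/\theta$, a subset of
$\{0,\ldots,m-1\}^n$ that meets every product set
$R_1\times\dots\times R_n\subseteq\{0,\ldots,m-1\}^n$ of size at least
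$\theta m^n$.
\end{theorem}

Let $L=\lceil\log_2n\rceil$, rescale the metric so that $\Delta=4L$, and put
$M=4KL$. Write $P=\{z_1,\ldots,z_n\}$. A vector $u\in[0,4L)^n$ defines a
partition of $P$, whose parts are the nonempty sets among
\[
 B(z_i,u_i)\setminus\bigcup_{j<i}B(z_j,u_j),\qquad 1\le i\le n.
\]
With $z_i$ as the pivot of the $i$th set, property~(i) holds. For a nonempty
set $C\subseteq P$, put
\[
 a_i(C)=\dist(z_i,C),\qquad I_i(C)=[\,a_i(C),\ a_i(C)+\diam(C)\,).
\]
Let $i$ be the first index with $u_i\ge a_i(C)$. No earlier ball meets $C$.
If $u_i\notin I_i(C)$, then $B(z_i,u_i)$ contains $C$. So $C$ can be split
only if $u_i\in I_i(C)$ for this first index.

We choose $u$ in two stages. Initial radii ensure that few balls come close
to a set before the first one reaches it. We then increase the radii so as
to avoid the intervals $I_i(C)$.

\subsection{Initial radii}

For a vector $b\in[0,2L]^n$, define
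\[
 w_i(C)=
 \begin{cases}
 2^{-\max\{a_i(C)-b_i,\,0\}}&\text{if }b_j<a_j(C)\text{ for all }j<i,\\
 0&\text{otherwise.}
 \end{cases}
\]

\begin{lemma}
\label{lem:initial}
One can list at most $(2n)^5$ vectors $b\in\{0,2,\ldots,2L\}^n$ in
polynomial time so that, for every nonempty $C\subseteq P$, the average of
$\sum_iw_i(C)$ over the list is at most $82$.
\end{lemma}

\begin{proof}
Evaluate each polynomial of degree at most four over $\mathbb F_{2^L}$ at
$n$ fixed distinct field elements. View the $i$th value as a string of $L$
bits, and let $b_i$ be twice its number of leading zeros. For a uniformly
random polynomial, the $b_i$ are five-wise independent, and
$\Pr[b_i\ge2j]=2^{-j}$ for $0\le j\le L$.

Fix $C$, and write $a_i=a_i(C)$, $\pi_i=\Pr[b_i\ge a_i]$, and
$v_i=2^{-\max\{a_i-b_i,0\}}$. If $a_i\le2L$, let $h=\lceil a_i/2\rceil$. Then
$\pi_i=2^{-h}$ and $a_i>2h-2$, so
\[
 \mathbb E v_i\le\pi_i+\sum_{j=0}^{h-1}2^{-j}2^{2j-a_i}
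 \le\pi_i+2^{h-a_i}\le5\pi_i.
\]
If $a_i>2L$, then $\mathbb E v_i\le\sum_{j=0}^L2^{-j}2^{2j-2L}\le2/n$. In
both cases, $\mathbb E v_i\le5\pi_i+2/n$.

Let $X_i$ count the indices $j<i$ with $b_j\ge a_j$, and put
$\mu_i=\sum_{j<i}\pi_j$. Conditioned on $b_i$, the variable $X_i$ is a sum
of four-wise independent indicators and has mean $\mu_i$. Its fourth central
moment is therefore at most $\mu_i+3\mu_i^2$. For $\mu_i\ge2$, Markov's
inequality gives
\[
 \Pr[X_i=0\mid b_i]\le\frac4{\mu_i^2}\le\frac{16}{(\mu_i+2)^2}.
\]
For $\mu_i<2$, the last expression exceeds one and is again an upper bound.
Now $w_i(C)$ equals $v_i$ if $X_i=0$, and it is zero otherwise. Using
$\mu_{i+1}-\mu_i=\pi_i\le1$, we obtain
\[
 \mathbb E\sum_iw_i(C)\le2+80\sum_i\frac{\pi_i}{(\mu_i+2)^2}
 \le2+80\int_0^\infty\frac{dy}{(y+1)^2}=82.\qedhere
\]
\end{proof}

\subsection{A large product set of good radii}

Let $\phi:[0,1)\to[0,\infty)$ satisfy $\phi(1-2^{-j})=j$ for all integers
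$j\ge0$ and be linear between these points. Let $\xi=\phi(Y)$, where $Y$ is
uniform in $[0,1)$. Then $\xi$ has density $2^{-j-1}$ on $[j,j+1)$. In
particular, its density at any $y\ge0$ is at most $2^{-y}$.

\begin{lemma}
\label{lem:product}
Let $\cC$ be a family of at most $n$ nonempty subsets of $P$ with
$\sum_{C\in\cC}\diam(C)\le M$. There are a vector $b$ from
Lemma~\ref{lem:initial} and sets $S_i\subseteq[b_i,b_i+2L)$, each a union of
at most $2n+1$ intervals, such that
\[
 \prod_{i=1}^n\Pr[b_i+\xi\in S_i]\ge2^{-660M-1},
\]
and every $u\in\prod_iS_i$ defines a partition that splits at most $64K^2$
members of $\cC$.
\end{lemma}

\begin{proof}
Put $p_i=\sum_{C\in\cC}\diam(C)\,w_i(C)$. By Lemma~\ref{lem:initial}, we can
fix $b$ with $\sum_ip_i\le82M$. We choose, in order of $i$, a threshold
$\ell_i\ge b_i$ and a set $S_i\subseteq[\ell_i,b_i+2L)$. Given the earlier
thresholds, let
\[
 \cC_i=\{C\in\cC:\ell_j<a_j(C)\text{ for all }j<i\},\qquad
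 E_i=\bigcup_{C\in\cC_i}I_i(C).
\]
For $C\in\cC_i$, we have $b_j<a_j(C)$ for all $j<i$. So the density of
$b_i+\xi$ on $I_i(C)$ is at most $w_i(C)$, and
\[
 \Pr[b_i+\xi\in E_i]\le p_i.
\]
Once $\ell_i$ is chosen, let $m_i$ be the total diameter of the sets in
$\cC_i\setminus\cC_{i+1}$. Then $\sum_im_i\le M$. Also, $E_i\cap[0,\ell_i)$
has length at most $m_i$, because a set $C$ whose interval $I_i(C)$ meets
$[0,\ell_i)$ is not in $\cC_{i+1}$.

Call $j\in\{0,\ldots,L-1\}$ \emph{free} if $E_i$ occupies at most half of
$[b_i+j,b_i+j+1)$. There are three cases.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $p_i\le1/4$. Take $\ell_i=b_i$ and
$S_i=[b_i,b_i+2L)\setminus E_i$. We have $\Pr[\xi\ge2L]\le n^{-2}\le1/4$,
and $1-y\ge4^{-y}$ for $0\le y\le1/2$. Hence
\[
 \Pr[b_i+\xi\in S_i]\ge1-p_i-n^{-2}\ge2^{-2p_i-2/n^2}.
\]
\item Suppose that $p_i>1/4$ and that some $j$ is free. For the least free
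$j$, take $\ell_i=b_i+j$ and $S_i=[\ell_i,\ell_i+1)\setminus E_i$. Then
$m_i\ge j/2$, so
\[
 \Pr[b_i+\xi\in S_i]\ge2^{-j-2}\ge2^{-2m_i-8p_i}.
\]
\item Suppose that $p_i>1/4$ and that no $j$ is free. Take $\ell_i=b_i+L$,
so that $m_i\ge L/2$. Let $S_i$ consist of the points of $[b_i+L,b_i+2L)$
that lie in at most $8K$ of the intervals $I_i(C)$ with $C\in\cC$. These
intervals have total length at most $4KL$, so $S_i$ has length at least
$L/2$. Hence
\[
 \Pr[b_i+\xi\in S_i]\ge2^{-2L-1}\ge2^{-4m_i-8p_i}.
\]
\end{enumerate}
The intervals $I_i(C)$ have at most $2n$ endpoints, so each $S_i$ is a union
of at most $2n+1$ intervals. In all three cases, the probability is at least
$2^{-8p_i-4m_i-2/n^2}$. The product over $i$ is therefore at least
$2^{-656M-4M-1}$.

Let $u\in\prod_iS_i$, and suppose that its partition splits $C\in\cC$. Let
$i$ be the first index with $u_i\ge a_i(C)$, so that $u_i\in I_i(C)$. For
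$j<i$, we have $\ell_j\le u_j<a_j(C)$. Thus $C\in\cC_i$ and $u_i\in E_i$,
which is possible only in case~(c). That case occurs for at most
$M/(L/2)=8K$ indices. For each such index, $u_i$ lies in at most $8K$
intervals $I_i(C)$. So at most $64K^2$ sets are split.
\end{proof}

\subsection{Enumeration}

\begin{proof}[Proof of Proposition~\ref{prop:partition}]
Put $\nu=2^{-660M-1}$ and $m=8n^2/\nu$, so that $m=n^{O(K)}$. Apply
Theorem~\ref{thm:hitting} with $\theta=\nu/2$. For each vector $b$ from
Lemma~\ref{lem:initial} and each vector $y$ in the hitting set, put
\[
 u_i=b_i+\phi(y_i/m),\qquad 1\le i\le n.
\]
If $u\in[0,4L)^n$, list its partition. This takes time $n^{O(K)}$, and each
$u_i$ is a rational number with $O(K\log n)$ bits.

Given $\cC$, take $b$ and the sets $S_i$ from Lemma~\ref{lem:product}. Since
$\phi$ is increasing, the set $\{y\in[0,1):b_i+\phi(y)\in S_i\}$ is a union
of at most $2n+1$ intervals. Let $\alpha_i$ be its length. Then
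$\prod_i\alpha_i\ge\nu$, and in particular $m\alpha_i\ge8n^2$ for every $i$.
Let $R_i$ be the set of $y\in\{0,\ldots,m-1\}$ with
$b_i+\phi(y/m)\in S_i$. We have
\[
 |R_i|\ge m\alpha_i-(2n+1)\ge\Bigl(1-\frac1{2n}\Bigr)m\alpha_i,
\]
so $\prod_i|R_i|\ge\nu m^n/2$. The hitting set therefore meets
$\prod_iR_i$. The corresponding vector $u$ lies in
$\prod_iS_i\subseteq[0,4L)^n$. Its partition is listed and splits at most
$64K^2$ members of $\cC$.
\end{proof}

\section{A consequence for subadditive costs}
\label{app:costs}

Let $f:[0,\infty)\to[0,\infty)$ be strictly increasing, with $f(0)=0$ and
$f(a+b)\le f(a)+f(b)$. Consider the objective $\sum_Cf(r_d(C))$, and define
stability and margin with respect to it. For $f(r)=r^p$ with $0<p\le1$,
Ravichandran and Reyzin~\cite[Corollary~D.1]{RR26} obtained the exponent
$O(\min\{\gamma^p-1,1\}^{-5})$ under arbitrary symmetric perturbations. Our
exponent does not depend on $f$.

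\begin{corollary}
Theorem~\ref{thm:main} holds for the objective $\sum_Cf(r_d(C))$, if each
evaluation of $f$ is counted as one operation.
\end{corollary}

\begin{proof}
Charge $f(\rho)$ for a ball of radius $\rho$, both in the cost of a cover
and in the first coordinate of a key. Lemma~\ref{lem:conversion} uses only
monotonicity and $f(0)=0$, and Lemma~\ref{lem:unique} also uses
subadditivity. Lemma~\ref{lem:margin} follows from these two as before.
Since $f$ is strictly increasing, the radii in an optimal cover are still
distances from their centers. For Lemma~\ref{lem:budget}, let
$r_1,r_2,\ldots$ be the radii in $\OPT[B(x,s)]$. Subadditivity and
optimality give
\[
 f\Bigl(\sum_ir_i\Bigr)\le\sum_if(r_i)\le f(s),
\]
so $\sum_ir_i\le s$. The rest of the proof uses the objective only through
these lemmas and the additivity of keys.
\end{proof}

\end{document}
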